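\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Th}{\mathfrak{T}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\TP}{\mathrm{TP}_2}
\newcommand{\Gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}

\title[Modules with a sort for the scalars]{A Baur--Monk theorem for modules with a sort for the scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Baur--Monk theorem for languages that allow quantification over the scalars. To any module, and more generally to any abelian group with parametrised families of subgroups, we attach a \emph{spine}, which records the parameters for which a tuple satisfies a linear condition. Either the quantifiers over the module can be eliminated relative to the spine, or the spine has both the strict order property and $\TP$. Over an infinite field, the second alternative also gives a single formula that defines all finite sets of scalars.

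It follows that a two-sorted module is stable, NIP or (over an infinite field) decidable precisely when its spine is. Over an algebraically closed field, a module with constructible Baur--Monk invariants either has $\TP$, or is stable and axiomatised by these invariants.
\end{abstract}

\maketitle

\section{Introduction}

The model theory of modules rests on the theorem of Baur and Monk \cite{Baur,Monk}: in any module, every formula is equivalent to a boolean combination of positive primitive (pp) formulas. The scalars in this theorem are function symbols. One therefore cannot quantify over them, and cannot speak about the spectrum of an operator, or about the fibres of a sheaf as the point varies.

Much less is known when the scalars form a sort. Vector spaces were treated by Kuzichev \cite{Kuz} and Pierce \cite{Pierce}. Kamensky \cite{Kam} proved quantifier elimination for big injective modules over a finitely generated commutative algebra, with a sort for the algebraically closed ground field $K$. He also showed that the free module $K[T]$ interprets arithmetic in characteristic $0$. There are related relative elimination theorems for ordered and valued abelian groups \cite{GS,CH,HLT} and for pure short exact sequences \cite{ACGZ}. We know of no result that applies to arbitrary two-sorted modules.

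Our aim is to show that Kamensky's two results are instances of a dichotomy valid for every module over every ring. Consider first a vector space. There the type of a tuple $v$ is governed by the space $\{a:\sum a_iv_i=0\}$, which is why Grassmannians appear in \cite{Kam}. In general, we attach to $v$ the set $\{a:\varphi(v;a)\}$ for each pp formula $\varphi$. These sets parametrise new subgroups, so we repeat the construction, and call the resulting structure the \emph{spine}, after \cite{GS}. We prove that quantifiers over the module can be eliminated down to the spine, unless the spine is wild in the way that $K[T]$ is.

The classical proof counts the cosets in a finite covering. Here a coset may be covered by an infinite definable family of cosets, and counting is not available. We replace it by an analogue, for type-definable groups, of Gasch\"utz's lemma on lifting generators \cite{Gas}. The corresponding fact about rings is Bass's theorem that semilocal rings have stable range one \cite{Bass}. We also use the passage from $a$ to $a-aba$ from the work of Camps and Dicks \cite{CD}, and the chain conditions of Baldwin and Saxl \cite{BS}. Our linear formulas are a first order counterpart of infinitary pp formulas, as in \cite{Shelah}.

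We begin with the definitions and the statements. Sections~\ref{sec:semilocal} and~\ref{sec:general} treat the two sides of the dichotomy. Section~\ref{sec:breadth} gives conditions under which ordinary pp formulas suffice, and Section~\ref{sec:acf} computes the theory when the scalars form an algebraically closed field.

\subsection{Modules over a base and their spines}

A \emph{module over a base} is a structure $\M=(B,M)$ of the following form:
\begin{itemize}
\item $B$ is an arbitrary many-sorted structure;
\item $M$ is a further sort, carrying an abelian group;
\item the remaining symbols are relations $R(v;a)$, with $v$ a tuple from $M$ and $a$ a tuple from $B$, and each $R(M;a)$ is a subgroup of a power of $M$.
\end{itemize}
We identify functions with their graphs. Thus any module with a sort for its ring is an example, and so is any valued abelian group. We call $\M$ \emph{$K$-linear} if an infinite field $K$ is a sort of $B$, scalar multiplication by $K$ on $M$ is one of the relations, and all $R(M;a)$ are $K$-subspaces. A module over any $K$-algebra, with symbols for generators of the algebra, is $K$-linear.

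\begin{notation}
The letters $u,v,w,x,y,z$ denote finite tuples from $M$, and $a,c,s$ denote tuples from the other sorts. The subgroups $\varphi(M;a)$ are the \emph{instances} of a formula $\varphi(v;a)$.
\end{notation}

A \emph{pp formula} is built from the relations $R$ and equations of the group language, using conjunction and existential quantifiers over $M$. Put $\Sp_0=B$, and call the pp formulas \emph{linear of level $0$}. Suppose that $\Sp_k$ and the linear formulas of level $k$ are defined. For each finite list $\Phi$ of such formulas $\varphi_1(v;a_1),\dots,\varphi_r(v;a_r)$, with $v$ of length $n$, put
\begin{equation*}
Z_\Phi(v)=\bigl(\{a_i:\varphi_i(v;a_i)\}\bigr)_{i\le r},
\qquad S_\Phi=\{Z_\Phi(v):v\in M^n\}.
\end{equation*}
We obtain $\Sp_{k+1}$ from $\Sp_k$ by adding the sorts $S_\Phi$, each with its $r$ membership relations and nothing else. The linear formulas of level $k+1$ are built, again by conjunction and existential quantifiers over $M$, from those of level $k$ and the relations
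\begin{equation}\label{eqn:new}
s\subseteq Z_\Phi(v)\qquad(s\in S_\Phi).
\end{equation}
Inclusion is meant componentwise. The \emph{spine} of $\M$ is the union $\Sp$ of the $\Sp_k$.

For fixed $s$, relation \eqref{eqn:new} defines an intersection of instances of lower level. So every instance of a linear formula is a subgroup, and a subspace in the $K$-linear case. The sorts $S_\Phi$ are imaginary sorts of $\M$, defined in a way that depends only on the language. We use them and the functions $Z_\Phi$ freely in formulas. Note that $Z_\Phi(v)$ and $Z_\Psi(v)$ are definable in the spine from $Z_{\Phi\Psi}(v)$, where $\Phi\Psi$ is the concatenated list.

\begin{definition}
$\M$ \emph{eliminates module quantifiers} if every formula $\theta(v,a)$, with $a$ in the spine, is equivalent in $\M$ to $\theta^*(Z_\Phi(v),a)$, for some list $\Phi$ of linear formulas and some formula $\theta^*$ in the language of the spine.
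\end{definition}

\begin{thm}\label{thm:main}
Any module over a base $\M$ satisfies at least one of the following.
\begin{enumerate}[(a)]
\item $\M$ eliminates module quantifiers. Moreover, $\M$ is elementarily equivalent to every module over a base in the same language ($K$-linear, if $\M$ is) whose spine is elementarily equivalent to that of $\M$.
\item The spine has both the strict order property and $\TP$. If $\M$ is $K$-linear, there is also a formula $\chi(c;s)$ of the spine such that every finite subset of $K$ has the form $\chi(K;s)$.
\end{enumerate}
\end{thm}

In particular, (a) holds whenever $\M$ is interpretable in a simple or an NIP structure. If $B$ has no sorts, all $S_\Phi$ are finite, and (a) is the elimination theorem of Baur and Monk. For the module $K[T]$, the sets in (b) are the zero sets of polynomials. Example~\ref{ex:fail} shows that (a) can fail.

\begin{thm}\label{thm:transfer}
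A module over a base is stable if and only if its spine is stable, and NIP if and only if its spine is NIP. If it is $K$-linear and the language is computable, its theory is decidable if and only if that of its spine is. In all these cases it eliminates module quantifiers.
\end{thm}

\section{The semilocal case}\label{sec:semilocal}

Fix an infinite cardinal $\lambda$ no smaller than the language. By \emph{saturated} we mean $\lambda^{++}$-saturated. In this section $\M$ is saturated.

Call a subgroup of $M^n$ \emph{closed} if it is the intersection of at most $\lambda$ instances of linear formulas. The class of instances is closed under finite intersections and products, and under images and preimages by integer matrices. By saturation, images commute with directed intersections of at most $\lambda$ definable sets. Hence the closed subgroups have the same closure properties. In particular, the sum of two closed subgroups is closed.

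Write $Z(y)$ for the tuple of all the $Z_\Phi(y)$, and put
\begin{equation*}
\Gen{y}=\{y':Z_\Phi(y)\subseteq Z_\Phi(y')\text{ for all }\Phi\}.
\end{equation*}
This group is closed, by \eqref{eqn:new}, and it is the least closed subgroup containing $y$. We have $\Gen{y}=\Gen{y'}$ if and only if $Z(y)=Z(y')$. The notation $\Gen{y,z}$ refers to the concatenated tuple. Since images and preimages of closed groups are closed,
\begin{equation}\label{eqn:proj}
\pi\Gen{y}=\Gen{\pi y}\quad\text{for every integer matrix }\pi.
\end{equation}

\begin{remark}\label{rmk:typedef}
For a fixed $y$ and a closed $H$, the condition $y\in\Gen{u}+H$ on $u$ is type-definable over $\lambda$ parameters. Indeed, write $H$ as a directed intersection of at most $\lambda$ instances $H_i$. By saturation, the condition says that for all $\Phi$ and $i$ there is $u'\in y+H_i$ with $Z_\Phi(u)\subseteq Z_\Phi(u')$.
\end{remark}

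Subgroups $H_i$ of a group $N$ are \emph{independent} if they are proper, and $N\to\prod_{i\in I}N/H_i$ is onto for every finite set $I$ of indices. If the indices are linearly ordered, the second condition holds as soon as $H_j+\bigcap_{i\in I}H_i=N$ whenever $I$ is finite and lies below $j$.

\begin{definition}
The saturated structure $\M$ is \emph{semilocal} if no group of the form $\Gen{y}$ has $\lambda^+$ independent closed subgroups.
\end{definition}

The main step is the following version of Gasch\"utz's lemma.

\begin{prop}\label{prp:gaschutz}
Assume that $\M$ is semilocal. Let $N=\Gen{y}$, let $X\le N$ be closed, and let $z\in N$ satisfy $\Gen{z}+X=N$. Then $\Gen{z'}=N$ for some $z'\in z+X$.
\end{prop}

We first show that an element which does not yet generate $N$ can be changed so as to generate a larger quotient.

\begin{lemma}\label{lma:step}
In the situation of Proposition~\ref{prp:gaschutz}, assume that $\Gen{z}\ne N$. Then there are $z'\in z+X$ and a proper closed subgroup $H$ of $N$ such that
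\begin{equation*}
H+X=N\qquad\text{and}\qquad\Gen{z'}+(H\cap X)=N.
\end{equation*}
\end{lemma}

\begin{proof}
Put $Y=\Gen{z}$, so that $X+Y=N$. For $x\in X$ we have $\Gen{z,x}\subseteq Y\times X$. Consider the closed groups
\begin{align*}
F_x&=Y+\{x':(z',x')\in\Gen{z,x}\text{ for some }z'\in X\},\\
G_x&=X+\{z':(z',x')\in\Gen{z,x}\text{ for some }x'\in Y\}.
\end{align*}
By \eqref{eqn:proj}, $\Gen{z+x}$ consists of the sums $z'+x'$ with $(z',x')\in\Gen{z,x}$. Hence $F_x=Y+(\Gen{z+x}\cap X)$.

Call a closed group $F$ between $Y$ and $N$ \emph{small} if $F+H\ne N$ for every closed $H$ with $Y\le H<N$. Suppose that some $F_x$ is not small, and let $H$ witness this. Then $H+X=N$ and $(\Gen{z+x}\cap X)+H=N$. Intersecting the last equality with $X$ gives $X\subseteq\Gen{z+x}+(H\cap X)$. Also $\Gen{z+x}+X=N$, since this group is closed and contains $z$ and $X$. So $z+x$ and $H$ are as required.

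Assume from now on that every $F_x$ is small. We will contradict semilocality. The group $Y$ is small, $N$ is not, and a finite sum of small groups is small. We also have, for small $F$ and closed $W$ with $Y^k\le W\le N^k$,
\begin{equation}\label{eqn:nak}
W+F^k=N^k\implies W=N^k.
\end{equation}
To see this, let $F_j\le N_j$ be the copies of $F\le N$ in the $j$-th coordinate. If $W+F_j=N^k$, then $(W\cap N_j)+F_j=N_j$. So $W\supseteq N_j$ by smallness, and $W=N^k$. Applying this to $W+F_1+\dots+F_{j-1}$, for $j=k,\dots,1$, gives \eqref{eqn:nak}.

We claim that for every $k$ there is $\bar x=(x_1,\dots,x_k)\in X^k$ such that
\begin{equation}\label{eqn:gen}
\Gen{\bar x}+Y^k=N^k.
\end{equation}
This is trivial for $k=0$. Given $\bar x$ for $k$, write $y=z_0+x_0$ with $z_0\in Y$ and $x_0\in X$. By \eqref{eqn:proj} there is $\bar x'\in X^k$ with $(z_0,\bar x')\in\Gen{z,\bar x}$. We show that $(x_0,\bar x')$ works for $k+1$. Let $F=Y+F_{x_1}+\dots+F_{x_k}$, a small group, and let $(u_0,\bar u)\in N^{k+1}$ be arbitrary.

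Choose $x_0^*\in X$ congruent to $u_0$ modulo $Y$. By \eqref{eqn:gen} and \eqref{eqn:proj}, there is $(z^*,\bar x^*)\in\Gen{z,\bar x}$ with $\bar x^*\equiv\bar u$ modulo $Y^k$. Since $N=\Gen{z_0+x_0}$, there is also
\begin{equation*}
(z^\dagger,x_0^\dagger,\bar x^\dagger)\in\Gen{z_0,x_0,\bar x'}\subseteq Y\times X\times X^k
\quad\text{with}\quad z^\dagger+x_0^\dagger=z^*+x_0^*.
\end{equation*}
Then $z^\dagger-z^*=x_0^*-x_0^\dagger$ lies in $X\cap Y$. In particular $x_0^\dagger\equiv u_0$ modulo $Y$. Both $(z^\dagger,\bar x^\dagger)$ and $(z^*,\bar x^*)$ belong to $\Gen{z,\bar x}$, and the first coordinate of their difference is in $X$. Hence $x_i^\dagger-x_i^*\in F_{x_i}$ for $1\le i\le k$. So the element $(x_0^\dagger,\bar x^\dagger)$ of $\Gen{x_0,\bar x'}$ is congruent to $(u_0,\bar u)$ modulo $F^{k+1}$. Now \eqref{eqn:nak}, applied to $\Gen{x_0,\bar x'}+Y^{k+1}$, proves the claim.

Condition \eqref{eqn:gen} passes to subtuples. It says that $\Gen{\bar x}+Y^k$ contains the $k$ elements $(0,\dots,y,\dots,0)$, so it is type-definable by Remark~\ref{rmk:typedef}. By saturation there is a sequence $(x_i)_{i<\lambda^+}$ in $X$, all of whose finite subtuples satisfy \eqref{eqn:gen}. It remains to show that the $G_{x_i}$ are independent.

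They are proper. Otherwise $z\in G_{x_i}$, so there is $(z',x')\in\Gen{z,x_i}$ with $z-z'\in X$ and $x'\in Y$. The element $(z-z',x_i-x')$ of $\Gen{z,x_i}$ shows that $x_i\in F_{x_i}$. Then $F_{x_i}\supseteq\Gen{x_i}+Y=N$, although $F_{x_i}$ is small.

Finally, let $I$ be finite and $j\notin I$. By \eqref{eqn:gen} and \eqref{eqn:proj}, the group $\Gen{z,(x_i)_{i\in I},x_j}$ has an element $(z',(x_i')_{i\in I},x_j')$ with $x_i'\in Y$ for $i\in I$ and $x_j'\in x_j+Y$. Then $z'\in\bigcap_{i\in I}G_{x_i}$ and $z-z'\in G_{x_j}$. So the closed group $G_{x_j}+\bigcap_{i\in I}G_{x_i}$ contains $z$ and $X$, and equals $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:gaschutz}]
Suppose that no element of $z+X$ generates $N$. For $i<\lambda^+$ we construct decreasing closed groups $X_i\le X$ and elements $z_i\in z+X$ with $\Gen{z_i}+X_i=N$, starting from $X_0=X$ and $z_0=z$.

Given $X_i$ and $z_i$, Lemma~\ref{lma:step} provides $z_{i+1}$ and $H_i$, and we put $X_{i+1}=H_i\cap X_i$. At a limit $i$, put $X_i=\bigcap_{j<i}X_j$, which is closed since $|i|\le\lambda$. The conditions $u\in z+X$ and $y\in\Gen{u}+X_j$, for $j<i$, are type-definable, and any finitely many of them are satisfied by some $z_j$. Let $z_i$ satisfy them all. By saturation $y\in\Gen{z_i}+X_i$, as needed.

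We have $H_i+X_i=N$, and $X_i\le H_j$ for $j<i$. So the $H_i$ are independent, a contradiction.
\end{proof}

\begin{prop}\label{prp:bf}
Let $\M$ and $\M'$ be saturated and semilocal. If $(Z(v),a)$ and $(Z(v'),a')$ have the same type in the respective spines, then $(v,a)$ and $(v',a')$ have the same type in $\M$ and $\M'$.
\end{prop}

\begin{proof}
We show that such pairs of finite tuples form a back and forth system. Atomic formulas are preserved: a linear formula $\varphi(v;a)$ holds if and only if $a\in Z_\varphi(v)$, and for group terms $t$, the element $Z_\Phi(t(v))$ has the same members as $Z_{\Phi\circ t}(v)$. An element of the spine can be added by saturation.

Let $w\in M$. By saturation there is a tuple $s=(s_\Phi)_\Phi$ in the spine of $\M'$ such that $(Z(v),a,Z(v,w))$ and $(Z(v'),a',s)$ have the same type in the spines. Each $s_\Phi$ is a value of $Z_\Phi$, and $s_{\Phi\Psi}$ determines $s_\Phi$ and $s_\Psi$. By saturation again, $s=Z(v'',w'')$ for some $(v'',w'')$ in $M'$. Considering the lists in which the last variable does not occur, we get $Z(v'')=Z(v')$.

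Let $N=\Gen{v'',w''}$, and let $X$ be the kernel of its projection onto $\Gen{v''}=\Gen{v'}$. Choose $z\in N$ projecting to $v'$. By \eqref{eqn:proj}, $\Gen{z}+X=N$. Proposition~\ref{prp:gaschutz} gives $w'$ with $\Gen{v',w'}=N$, that is, $Z(v',w')=s$. This is the required extension, and the other direction is symmetric.
\end{proof}

\section{The general case}\label{sec:general}

We now examine a saturated $\M$ that is not semilocal. The point is that $\Gen{y}$ behaves like a cyclic module over a ring of endomorphisms. Call a map $e$ from a countable subset of $M$ to $M$ \emph{good} if $eu\in\Gen{u}$ for every finite tuple $u$ in its domain. In other words, $e$ preserves all instances of linear formulas. A good map on a subgroup is additive, and the good endomorphisms of a countable subgroup form a ring.

\begin{lemma}\label{lma:end}
Let $y_1,\dots,y_r\in\Gen{y}$. There are a countable subgroup of $M$, containing the coordinates of $y$, and good endomorphisms $e_1,\dots,e_r$ of it with $e_iy=y_i$.
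\end{lemma}

\begin{proof}
The maps $y\mapsto y_i$ are well defined and good. A good map $e$ extends to any further element $w$: by \eqref{eqn:proj}, the conditions $(eu,w')\in\Gen{u,w}$ on $w'$ are finitely satisfiable, so they have a common solution. Extend each map to the group generated by all the domains and images, and repeat this $\omega$ times.
\end{proof}

\begin{prop}\label{prp:wild}
If $\M$ is saturated and not semilocal, it satisfies Theorem~\ref{thm:main}(b).
\end{prop}

\begin{proof}
Let $N=\Gen{y}$ have $\lambda^+$ independent closed subgroups. Each omits $y$, so it lies in an instance of a linear formula that omits $y$. Infinitely many of these instances come from one formula $\varphi$. We thus have groups $H_i=\varphi(M;a_i)$, $i\ge1$, which omit $y$ and whose intersections with $N$ are independent.

Fix $m$. For each $I\subseteq\{1,\dots,m\}$ choose $y_I\in N$ that is congruent to $y$ modulo $H_i$ for $i\in I$, and to $0$ for the other $i\le m$. Lemma~\ref{lma:end} gives a ring $E$ of good endomorphisms, with elements $e_I$ such that $e_Iy=y_I$. Elements of $E$ preserve congruence modulo $H_i$. So if $e$ is a non-commutative integer polynomial in the $e_I$, then $ey\equiv\epsilon y$ modulo $H_i$, where the integer $\epsilon$ is obtained by substituting $1$ for $e_I$ when $i\in I$, and $0$ otherwise.

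Given a partition $I_1,\dots,I_r$ of $\{1,\dots,m\}$, define
\begin{equation*}
p_0=1,\qquad q_j=1-e_{I_j}p_{j-1},\qquad p_j=p_{j-1}q_j=(1-p_{j-1}e_{I_j})p_{j-1}.
\end{equation*}
The substitution rule gives, by induction,
\begin{equation*}
q_jy\in H_i\iff i\in I_j,\qquad p_jy\in H_i\iff i\in I_1\cup\dots\cup I_j.
\end{equation*}
Since $p_j\in Ep_{j-1}$, the sets $Z_\varphi(p_jy)$ form a strictly increasing chain. So inclusion on $S_\varphi$ has arbitrarily long chains, and the spine has the strict order property.

For $j<l$ we have $p_{l-1}\in Eq_j$, hence $1\in q_l+Eq_j$. Therefore the sets $Z_\varphi(q_jy)\setminus Z_\varphi(y)$ are pairwise disjoint, and the $j$-th contains the $a_i$ with $i\in I_j$. Now take $m=r^r$, and identify the indices $i\le m$ with the functions $f$ from $\{1,\dots,r\}$ to itself. For each $t\le r$, apply the construction to the partition according to the value $f(t)$. We get an $r\times r$ array of uniformly definable sets. The sets in a row are disjoint, and those along a path $f$ all contain $a_f$. So the spine has $\TP$.

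Finally, let $\M$ be $K$-linear, and let $c_1,\dots,c_m\in K$. Choose $y'\in N$ with $y'\equiv c_iy$ modulo $H_i$ for all $i\le m$, and a good endomorphism $e$ with $ey=y'$. Write $g(t)=\prod_i(t-c_i)=\sum_kg_kt^k$, and put $z=\sum_kg_k\cdot(e^ky)$. Suppose that $\varphi(y'-cy;a)$ holds. This is a linear condition on $(y,y')$, so $\varphi(e^{k+1}y-c\cdot e^ky;a)$ holds for all $k$. Hence $z\equiv g(c)y$ modulo $\varphi(M;a)$. It follows that
\begin{equation*}
\exists a\,\bigl(\varphi(y'-cy;a)\wedge\varphi(z;a)\wedge\neg\varphi(y;a)\bigr)
\end{equation*}
implies $g(c)=0$, and that it holds for $c=c_i$, with witness $a_i$. This condition has the form $\chi(c;Z_\Psi(y,y',z))$, where $\Psi$ lists the three linear formulas that occur in it, and $\chi$ is a formula of the spine independent of the $c_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The properties in (b) depend only on the theory of the spine. Suppose that (b) fails. By Proposition~\ref{prp:wild}, every saturated module over a base ($K$-linear, if $\M$ is) whose spine has this theory is semilocal. Proposition~\ref{prp:bf}, applied to empty tuples, gives the second statement of (a). It also shows that the type of $(v,a)$ is determined by the formulas $\theta^*(Z_\Phi(v),a)$ in it. These formulas are closed under boolean combinations, so the first statement follows by compactness.
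\end{proof}

To deduce Theorem~\ref{thm:transfer}, we recall two finiteness conditions. A family of subgroups has \emph{finite breadth} if, for some $b$, the intersection of any finitely many members equals the intersection of at most $b$ of them. It has the \emph{chain condition} if the same holds for arbitrary intersections. We apply these terms to a formula through its family of instances. Thus $\varphi$ has infinite breadth precisely when there are arbitrarily long finite sequences with
\begin{equation}\label{eqn:breadth}
\varphi(x_i;a_j)\iff i\ne j.
\end{equation}

\begin{fact}[\cite{BS}]\label{fct:bs}
A formula whose instances are subgroups has finite breadth if it is NIP, and the chain condition if it is stable.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The spine is interpretable in $\M$, which gives one direction of each equivalence.

Assume that the spine is NIP, and work in a sufficiently saturated model. The spine does not have $\TP$, so module quantifiers are eliminated. A linear formula $\psi(x;a)$ is equivalent to $a\in Z_\psi(x)$, so it is NIP, and it is stable if the spine is.

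Consider a formula $\theta(x,a;y,a')$, written as $\theta^*(Z_\Phi(x,y),a,a')$. For $s\in S_\Phi$ put $L_s=\{x:s\subseteq Z_\Phi(x,0)\}$. By Fact~\ref{fct:bs}, this family has finite breadth, with some bound $b\ge1$. If the spine is stable, it has the chain condition, with the same bound. Given $x,y_1,\dots,y_b,y$, put $s_j=Z_\Phi(x,y_j)$ and $s=Z_\Phi(x,y)$, and suppose that
\begin{equation}\label{eqn:incl}
L_{s_1}\cap\dots\cap L_{s_b}\subseteq L_s.
\end{equation}
If $x'$ satisfies $s_j\subseteq Z_\Phi(x',y_j)$ for all $j$, then $x'-x$ lies in each $L_{s_j}$, hence in $L_s$, and so $s\subseteq Z_\Phi(x',y)$. Since $x$ is such an $x'$, we see that $s$ is the intersection of the $Z_\Phi(x',y)$ over all these $x'$. This describes $s$ in terms of the $s_j$, the $y_j$ and $y$. Eliminating module quantifiers once more, we find $\Psi$ and a formula $\eta$ of the spine such that \eqref{eqn:incl} implies
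\begin{equation}\label{eqn:eta}
\theta(x,a;y,a')\iff\eta\bigl(s_1,\dots,s_b,a;\,Z_\Psi(y_1,\dots,y_b,y),a'\bigr).
\end{equation}

Let $(y_i,a_i')_{i\in\mathbb{Q}}$ be indiscernible, and fix $(x,a)$ and a finite $I\subseteq\mathbb{Q}$. By finite breadth there are $j_1,\dots,j_b\in I$ such that \eqref{eqn:incl} holds for $y_{j_1},\dots,y_{j_b},y_i$, for all $i\in I$. On each of the at most $b+1$ open intervals cut out by these indices, the sequence $(Z_\Psi(y_{j_1},\dots,y_{j_b},y_i),a_i')$ is indiscernible. As $\eta$ is NIP, \eqref{eqn:eta} bounds the number of alternations of $\theta(x,a;y_i,a_i')$ along $I$, independently of $I$. So $\theta$ is NIP.

Suppose that the spine is stable, and let $P$ be an infinite set of pairs $(y,a')$. Given $(x,a)$, the chain condition provides $y_1,\dots,y_b$ occurring in $P$ such that \eqref{eqn:incl} holds for all $y$ occurring in $P$. By \eqref{eqn:eta}, the $\theta$-type of $(x,a)$ over $P$ is determined by these $y_j$ and an $\eta$-type over a set of size at most $|P|$ that depends only on them. So there are at most $|P|$ such types, and $\theta$ is stable.

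Finally, let $\M$ be $K$-linear, and suppose that there is a formula $\chi$ as in (b). Two sets $V\ne\emptyset$ and $W$ defined by $\chi$ determine a graph on $V$, in which distinct $c,c'$ are adjacent if $c+c'\in W$. Choosing vertices with distinct pairwise sums, we obtain every finite graph. The set of sentences true in all graphs of this family contains those true in every graph, and contains no sentence that fails in a finite graph. No such set is computable \cite{ELTT}, so the spine is undecidable. Hence if the spine is decidable, (a) holds. The axioms for a $K$-linear module over a base, together with the theory of the spine, are then a computably enumerable and complete set of axioms for $\M$.
\end{proof}

\section{The case of finite breadth}\label{sec:breadth}

In many cases only the first level of the spine is needed. Say that $\M$ is \emph{pp-complete} if every finitely solvable system of conditions $\varphi_i(v,w;a_i)$ on $w$ has a solution, whenever $v$ is fixed and the $\varphi_i$ come from a finite list of pp formulas. Pure-injective modules are pp-complete. So is any $\M$ whose pp formulas have the chain condition, since each such system is then equivalent to a finite subsystem.

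\begin{prop}\label{prp:one}
Assume that $\M$ is pp-complete and that its pp formulas have finite breadth. Then every formula $\theta(v,a)$, with $a$ in $\Sp_1$, is equivalent to $\theta^*(Z_\Phi(v),a)$, where $\Phi$ consists of pp formulas and $\theta^*$ is a formula of $\Sp_1$. The spine is interpretable in $\Sp_1$. Two such structures are elementarily equivalent if their first levels $\Sp_1$ are.
\end{prop}

\begin{proof}
We show by induction that for each linear formula $\psi$ there is a finite list $\Phi$ of pp formulas such that every instance of $\psi$ is an intersection of instances of members of $\Phi$. Conjunctions and the relations \eqref{eqn:new} are intersections, so we need only treat $\exists w\,\psi(v,w;a)$.

Write $\psi(v,w;a)$ as a system of conditions $\varphi_i(v,w;a_i)$ with $\varphi_i\in\Phi$, and let $b$ bound the breadth of the family of all $\varphi(0,M;a')$ with $\varphi\in\Phi$. Suppose that, for a given $v$, any $b+1$ of the conditions have a common solution $w$. Each condition then defines a coset. Among finitely many of these cosets, choose at most $b$ whose groups have the same intersection as all of them. The chosen cosets meet in a coset of this intersection, and each of the others meets it, hence contains it. So the system is finitely solvable, and therefore solvable. Thus $\exists w\,\psi$ is equivalent to the solvability of all subsystems of size $b+1$, and these are instances of finitely many pp formulas.

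For given $\psi$ and $\Phi$ the property just proved is first order, so it holds in a saturated elementary extension. There it has two consequences. First, $Z_\Phi(v)$ determines $Z_\psi(v)$. Second, $\psi$ has finite breadth: in \eqref{eqn:breadth} we may replace each $\psi(M;a_j)$ by a pp instance that contains it and omits $x_j$. So the extension is semilocal, since otherwise the elements $y_{\{i\}}$ in the proof of Proposition~\ref{prp:wild} would satisfy \eqref{eqn:breadth}.

Now repeat the proof of Proposition~\ref{prp:bf} with $\Sp_1$ in place of the spine, using only lists of pp formulas. By the first consequence we still obtain $\Gen{v''}=\Gen{v'}$, and the rest is unchanged. This gives the first and last assertions. The first consequence also makes each sort of the spine a definable quotient of a sort of $\Sp_1$, and by the first assertion the relations between these quotients are definable in $\Sp_1$.
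\end{proof}

Under the chain condition the new sorts can be dropped altogether, and the statement takes its classical form. For a tuple $c=(c_1,\dots,c_r)$ of parameters of $\varphi$, put
\begin{equation*}
\cl_\varphi(c)=\Bigl\{a:\bigcap_j\varphi(M;c_j)\subseteq\varphi(M;a)\Bigr\}.
\end{equation*}

\begin{cor}\label{cor:chain}
Assume that the pp formulas of $\M$ have the chain condition, for example that they are stable. Then every formula is equivalent to one built from pp formulas and formulas without free module variables, using only connectives and quantifiers over $B$.
\end{cor}

\begin{proof}
The intersection of all instances of $\varphi$ that contain $v$ is an intersection of boundedly many of them. So $Z_\varphi(v)=\cl_\varphi(c)$ for some $c$ of bounded length. By Proposition~\ref{prp:one}, the truth of $\theta(v,a)$ depends only on $a$ and on such tuples $c$, for finitely many $\varphi$. It remains to note that $Z_\varphi(v)=\cl_\varphi(c)$ is expressed by $\forall a'\,(\varphi(v;a')\leftrightarrow a'\in\cl_\varphi(c))$.
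\end{proof}

\section{The case of an algebraically closed field}\label{sec:acf}

We return to the setting of \cite{Kam}, but with an arbitrary algebra and an arbitrary module. So $\M$ is $K$-linear, and the base is an algebraically closed field $K$, with constants for a subfield $k$ and no other structure. The \emph{invariants} of $M$ are the sets
\begin{equation*}
\bigl\{a:\dim_K\varphi(M;a)/(\varphi\wedge\psi)(M;a)\ge d\bigr\},
\end{equation*}
for pp formulas $\varphi,\psi$ and integers $d$. Call $M$ \emph{constructible} if all its invariants are constructible over $k$. In that case, let $\Th_M$ say that the structure is $K$-linear, that $K$ is an algebraically closed extension of $k$, and that each invariant is defined by the same quantifier free field formula as in $\M$.

\begin{thm}\label{thm:acf}
Let $M$ be constructible. If some pp formula has infinite breadth, then $\M$ has $\TP$. Otherwise:
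\begin{enumerate}[(i)]
\item $\Th_M$ is complete and stable.
\item For each pp formula $\varphi$, the sets $Z_\varphi(v)$ belong to a single constructible family, and so are coded by a definable function $D_\varphi(v)$ with values in a power of $K$.
\item Every formula $\theta(v,a)$, with $a$ in $K$, is equivalent to $\theta^*(D_\varphi(v),a)$, with $\varphi$ a pp formula and $\theta^*$ a quantifier free field formula.
\end{enumerate}
\end{thm}

For the formula $\sum a_iv_i=0$, the function $D_\varphi$ is the Grassmannian-valued function of \cite{Kam}.

The first assertion is immediate. Given \eqref{eqn:breadth}, consider the conditions $\varphi(x-cx_i;a_i)$ on $x$, with rows indexed by $i$ and columns by $c\in K$. The conditions in a row are pairwise inconsistent, and the path $(c_i)$ is realised by $\sum c_ix_i$.

So assume that all pp formulas have finite breadth. This is expressed by the invariants, so it holds in every model of $\Th_M$. In such a model, inclusion between intersections of $b$ instances of $\varphi$ is a constructible preorder on the parameters. Since $K$ is stable as a pure field, this preorder has no infinite chains. Thus $\varphi$ has the chain condition, and each $Z_\varphi(v)$ has the form $\cl_\varphi(c)$ with $c$ of bounded length. This proves (ii), by elimination of imaginaries in $K$.

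It remains to decide which of the sets $\cl_\varphi(c)$ occur. Fix $\varphi$ and $c$, let $a$ range over $K^m$, and put
\begin{equation*}
H=\bigcap_j\varphi(M;c_j),\qquad H_a=H\cap\varphi(M;a).
\end{equation*}
Then $\cl_\varphi(c)\in S_\varphi$ if and only if $H$ is not covered by those $H_a$ that are proper. Let $H^\circ$ be the intersection of the $H_a$ of finite codimension in $H$. By the chain condition this is a finite intersection, so $V=H/H^\circ$ is finite dimensional. Put $V_a=H_a/H^\circ$ whenever $H_a\supseteq H^\circ$.

\begin{lemma}\label{lma:cover}
$H$ is covered by the proper $H_a$ if and only if $V$ is covered by the proper $V_a$.
\end{lemma}

\begin{proof}
Let $P$ be the constructible set of $a$ with $H_a\not\supseteq H^\circ$. For these $a$, the space $H^\circ\cap H_a$ has infinite codimension in $H^\circ$. It is enough to show that each coset $v+H^\circ$ in $H$ has an element outside all $H_a$ with $a\in P$.

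For $\bar u=(u_0,\dots,u_m)\in(H^\circ)^{m+1}$, let $P(\bar u)$ be the set of $a\in P$ for which the $u_i$ are linearly independent modulo $H_a$. By (ii), applied to the formula $\varphi(\sum t_iu_i;a)$ with parameters $t_i$ and $a$, the sets $P(\bar u)$ belong to a single constructible family. Each finite subset of $P$ lies in some $P(\bar u)$, since a vector space over $K$ is not a finite union of proper subspaces.

Let $W\subseteq P$ be irreducible and locally closed. There is a degree $e$ such that whenever $P(\bar u)\cap W$ is not dense in $W$, it is annihilated by a polynomial of degree at most $e$ that does not vanish on $W$. There is also a finite subset of $W$ that no such polynomial annihilates. Hence some $P(\bar u)\cap W$ is dense in $W$. By induction on dimension, finitely many of the $P(\bar u)$ cover $P$.

Let $U$ be the span of the corresponding vectors. Then $U\cap H_a$ has codimension greater than $m$ in $U$, for all $a\in P$. The set $\{(u,a)\in U\times P:v+u\in H_a\}$ is constructible by (ii), and its dimension is less than $\dim U$. So it does not project onto $U$.
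\end{proof}

We will use the following theorem of Auslander (see \cite{Bon}).

\begin{fact}\label{fct:aus}
Finite dimensional modules $V,V'$ over a finite dimensional algebra are isomorphic if $\dim\Hom(W,V)=\dim\Hom(W,V')$ for all finite dimensional modules $W$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:acf}]
We claim that the condition $\cl_\varphi(c)\in S_\varphi$ is equivalent, modulo $\Th_M$, to a quantifier free field formula. By compactness, it suffices to compare tuples with the same field type over $k$ in two models of $\Th_M$. Passing to elementary extensions whose fields have the same large cardinality, we may assume that the models are $(K,M)$ and $(K,M')$, with the same field and the same tuple $c$. They have the same invariants. So $H^\circ$ is defined by the same parameters in both, and we obtain spaces $V$ and $V'$ with subspaces $V_a$ and $V_a'$ indexed by the same set, of matching dimensions.

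Choose indices $a_1,\dots,a_r$, and view $V$ and $V'$ as representations of the $r$-subspace quiver. If $W$ is a representation with central space $K^p$, then $\Hom(W,V)$ is the space of $p$-tuples in $V$ for which certain fixed linear combinations lie in prescribed $V_{a_i}$. This is a quotient of two pp-definable spaces, so its dimension is the same for $V'$. By Fact~\ref{fct:aus}, the two representations are isomorphic. The space of linear maps $V\to V'$ that send every $V_a$ into $V_a'$ is already cut out by finitely many $a$. Hence it contains a bijection, which sends each $V_a$ onto $V_a'$. The claim now follows from Lemma~\ref{lma:cover}.

A list of pp formulas $\varphi_i(v;a_i)$ can be replaced by the single formula $\bigwedge_i\varphi_i(t_iv;a_i)$, with new scalar parameters $t_i$, from whose set $Z(v)$ the $Z_{\varphi_i}(v)$ are read off. So the claim shows that $\Sp_1$ is interpreted in the field $K$, by the same formulas in all models of $\Th_M$. Proposition~\ref{prp:one} gives completeness and, with quantifier elimination in $K$, assertion (iii). It also shows that the spine is interpretable in the field $K$. So $\Th_M$ is stable, by Theorem~\ref{thm:transfer}.
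\end{proof}

The hypotheses of this theorem involve only systems of linear equations. We check them for injective modules, using the same degree bounds as \cite{Kam}.

\begin{fact}[\cite{Sei,DS}]\label{fct:bounds}
From $r,n,l,d$ one can compute $e$ such that, for any field $K$ and any $g,g_1,\dots,g_l\in K[T_1,\dots,T_r]^n$ of degree at most $d$, the syzygies of the $g_i$ are generated in degree at most $e$, and if $g$ is a combination of the $g_i$, it is one with coefficients of degree at most $e$.
\end{fact}

\begin{cor}\label{cor:inj}
Let $\A=K[T_1,\dots,T_r]/I$, with $I$ generated over $k$, and let $\mu\in\{1,2,\dots,\infty\}$. Let $M$ be an injective $\A$-module with $\dim\Hom(\A/\mathfrak{m},M)=\mu$ for every maximal ideal $\mathfrak{m}$. Then (i)--(iii) of Theorem~\ref{thm:acf} hold, and $\Th_M$ depends only on $I$ and $\mu$. For $k=\mathbb{Q}$ it is decidable.
\end{cor}

\begin{proof}
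A pp formula $\varphi(v;a)$ has the form $\exists w\,(Pv+Qw=0)$, where the matrices $P,Q$ have entries that are polynomials in $a$ and the $T_i$. Put $U_\varphi(a)=\{gP:gQ=0\}\le\A^n$. Since $M$ is injective, $\varphi(M;a)=\Hom(\A^n/U_\varphi(a),M)$. We apply Fact~\ref{fct:bounds} after adjoining rows for the generators of $I$. It shows that $U_\varphi(a)$ is generated in a degree independent of $a$, and that its elements of any given degree are defined by a field formula. Intersections of instances correspond to sums of these submodules, all generated inside one finite dimensional space. So $\varphi$ has finite breadth.

By injectivity again, $\varphi(M;a)/(\varphi\wedge\psi)(M;a)=\Hom(N_a,M)$, where $N_a=U_{\varphi\wedge\psi}(a)/U_\varphi(a)$. This space has dimension $\mu\dim N_a$. For finite dimensional $N_a$ this follows by exactness, and otherwise $N_a$ has finite dimensional quotients of arbitrarily large dimension. Let $U_{\varphi\wedge\psi}(a)$ be generated in degree $e$. The filtration of $N_a$ obtained by applying the $T_i$ to the generators increases strictly until it exhausts $N_a$. So $\dim N_a\ge d$ if and only if the elements of degree at most $e+d$ span at least $d$ dimensions in $N_a$. This is a field formula, computable from the data when $k=\mathbb{Q}$.
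\end{proof}

For $\mu=\infty$ we recover the theory of \cite{Kam}. For $\mu=1$, take $\A=\mathbb{C}[\partial_1,\dots,\partial_r]$. The smooth functions and the distributions on $\mathbb{R}^r$ are injective $\A$-modules, by theorems of Ehrenpreis, Malgrange and Palamodov, and so are the formal power series (see \cite{Oberst}). In each, every joint eigenspace is spanned by an exponential. Hence these three modules have the same decidable theory, with quantifiers over both functions and coefficients.

We end by showing that the second alternative in Theorem~\ref{thm:main} cannot be removed, even for finitely generated modules over a polynomial ring.

\begin{example}\label{ex:fail}
Let $M=K[T]\oplus K[T]/(T^2-1)$, a module over $K[T,U]$ with $U(f,g)=(0,f)$. Let $v=(0,1)$ and $v'=(0,T)$. Multiplication by $T$ is an endomorphism of $M$ that exchanges $v$ and $v'$. Endomorphisms preserve all instances of linear formulas, since these are obtained from invariant subgroups by intersections and projections. So $Z(v)=Z(v')$. On the other hand, consider the formula
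\begin{equation*}
\exists w\,\bigl(Uw=x\wedge\forall c\,\forall u\ (T^2-1)(w-(T-c)u)\ne0\bigr).
\end{equation*}
The second conjunct says that the first coordinate of $w$ has no root in $K$, that is, it is a non-zero constant. So the formula holds for $x=v$ and fails for $x=v'$, and $(K,M)$ does not eliminate module quantifiers.
\end{example}

\end{document}
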